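\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\br}{\mathrm{br}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
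\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{The spectrum of Ditor's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k<\omega$, let $\br(k)$ be the least breadth of a lower finite lattice of cardinality $\aleph_k$, and let $\ld(k)$ be the least $n$ such that some $n$-ladder has cardinality $\aleph_k$. Ditor proved that $k+1\le\br(k)\le\ld(k)$, and Notaro recently obtained $\br(2)>3$ from a Mahlo cardinal. We determine all the possible behaviours of these two functions. Both start with the values $1,2$ and increase strictly as long as they are finite, and $\br\le\ld$. We show that there are no other restrictions. The exact cost of a prescribed behaviour is one Mahlo cardinal for each $k$ at which one of the functions grows by more than one.
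\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E55, 06A07}
\keywords{lattice, breadth, ladder, Ditor's problem, closure system, forcing, Mahlo cardinal}
\maketitle

A lattice is \emph{lower finite} if its principal ideals are finite. It is an \emph{$n$-ladder} if, in addition, no element has more than $n$ lower covers. For $k<\omega$, let $\br(k)$ be the least breadth of a lower finite lattice of cardinality $\aleph_k$, and let $\ld(k)$ be the least $n$ for which there is an $n$-ladder of cardinality $\aleph_k$. When no finite value exists we write $\infty$, and we agree that $\infty+1=\infty$. In this notation, Ditor~\cite{Ditor} proved that
\[
k+1\le\br(k)\le\ld(k),
\]
with equality for $k\le1$, and he asked whether equality holds for all $k$.

A positive answer is consistent. Wehrung~\cite{Wehrung} derived $\ld(2)=3$ from a fragment of Martin's Axiom, and also from a morass. Notaro obtained $\ld(k)=k+1$ for all $k$, first from square principles~\cite{Squares} and then by adding Cohen reals~\cite{Maximal}.

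In \cite{Notaro}, Notaro showed that a negative answer is consistent as well. If a Mahlo cardinal is L\'evy collapsed to $\omega_2$, then $\br(k)\ge k+2$ for every $k\ge2$. His theorem does not compute any value of $\br$ or $\ld$ beyond $k=1$. He conjectured that $\mathsf{CH}$ implies $\ld(2)\le4$, and he asked whether $\br(2)=\infty$ is consistent and whether $\br(2)=3$ implies $\ld(2)=3$.

We determine what the two functions can be, at all levels simultaneously. Call a pair of functions $f,g:\omega\to\omega\cup\{\infty\}$ \emph{admissible} if $f(0)=g(0)=1$, $f(1)=g(1)=2$, and, for all $k$,
\[
f(k)\le g(k),\qquad f(k+1)\ge f(k)+1,\qquad g(k+1)\ge g(k)+1.
\]
An integer $k\ge2$ is a \emph{jump} of the pair if $f(k)>f(k-1)+1$ or $g(k)>g(k-1)+1$.

\begin{maintheorem}\label{thm:main}\
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The pair $(\br,\ld)$ is admissible. If $k$ is one of its jumps, then $\omega_k$ is a Mahlo cardinal in $\mathsf{L}$.
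\item Assume $\mathsf{CH}$. Let $(f,g)$ be admissible, and suppose that there are at least as many Mahlo cardinals as jumps of $(f,g)$. Then some $\sigma$-closed forcing forces $\br=f$ and $\ld=g$.
\end{enumerate}
\end{maintheorem}

By (1), the large cardinal hypothesis in (2) is optimal for every pair. For example, the statement ``$\br(k)=2k$ and $\ld(k)=2^k$ for all $k\ge1$'' is equiconsistent with the existence of infinitely many Mahlo cardinals. The case of a single jump says that Ditor's bound can fail for the first time at any level, and by any amount.

\begin{maincorollary}\label{cor:single}
Fix $k\ge2$ and $k+1\le p\le q\le\infty$ with $q>k+1$. The following theories are equiconsistent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\mathsf{ZFC}+{}$``there exists a Mahlo cardinal''.
\item $\mathsf{ZFC}+{}$``$\ld(i)=i+1$ for all $i<k$, $\br(k)=p$, and $\ld(k)=q$''.
\end{enumerate}
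\end{maincorollary}

Taking $k=2$ and $p=3$ gives a consistent negative answer to Questions~3 and~4 of \cite{Notaro}. When $f(2)=\infty$, our forcing reduces to the L\'evy collapse, so we also obtain the values in Notaro's own model.

\begin{maincorollary}\label{cor:levy}
If $\kappa$ is Mahlo, then $\Coll(\omega_1,{<}\kappa)$ forces $\br(2)=\infty$.
\end{maincorollary}

This answers \cite[Question~2]{Notaro}. Since $\mathsf{CH}$ holds in this model, \cite[Conjecture~1]{Notaro} fails there.

For Theorem~\ref{thm:main}(2), we collapse a Mahlo cardinal to $\omega_k$ for each jump $k$, and then add the required lattices by countable approximations. The work lies in showing that no better lattice appears. From \cite{Notaro} we take the idea of cutting a hypothetical lattice at inaccessible cardinals, and of studying the projected upper cone of an element beyond the cut. The argument in \cite{Notaro} needs some of these projections to be chains, and obtains this from the breadth being extremal. We work instead with finitely many generic versions of the same element, and arrange that infinitely many elements lie below their join.

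Section~\ref{sec:prel} contains background material, and Section~\ref{sec:restr} proves Theorem~\ref{thm:main}(1). In Section~\ref{sec:closure} we construct two kinds of closure systems. The first separates ladders from lattices of small breadth, and the second supports the forcing studied in Section~\ref{sec:generic}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}, and Section~\ref{sec:questions} lists two questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Set theory}
Our notation follows \cite{Jech}. Finite sets count as countable. We use the following standard results. For the last two, see \cite[\S\S45--46]{EHMR} and \cite{Jensen}, respectively.

\begin{fact}\label{fact:set}
Let $\lambda$ be regular and uncountable, and let $2\le k<\omega$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $q_\alpha\le q$, for $\alpha<\lambda$, are conditions in a $\lambda$-cc forcing, then some extension of $q$ forces that $q_\alpha$ is in the generic filter for $\lambda$ many $\alpha$.
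\item If $\nu^{\aleph_0}<\lambda$ for all $\nu<\lambda$, then every $\lambda$-sequence of countable sets has a subsequence of length $\lambda$ that forms a $\Delta$-system.
\item \textup{(Kuratowski)} If $|S|=\aleph_k$ and $h:[S]^{k-2}\to[S]^{\le\aleph_1}$, then there is $F\in[S]^{k-1}$ such that $\alpha\notin h(F\setminus\{\alpha\})$ for all $\alpha\in F$.
\item \textup{(Jensen)} If $\square_{\omega_{k-1}}$ fails, then $\omega_k$ is Mahlo in $\mathsf{L}$.
\end{enumerate}
\end{fact}

\subsection{Join-semilattices}
We write $\dn x$ and $\up x$ for the sets of elements below and above $x$, and $x\vee Y$ for $\{x\vee y:y\in Y\}$. An \emph{ideal} is a nonempty, downward closed, directed set. The empty join is the least element $0$. A \emph{cofinal sequence} is a weakly increasing $\omega$-sequence with cofinal range.

For $m\ge1$, a join-semilattice has \emph{breadth at most $m$} if, among any $m+1$ elements, one lies below the join of the others. Equivalently, every finite join is the join of at most $m$ of its terms. In a lower finite lattice, if $x$ has at most $m$ lower covers, then every join with value $x$ can be shortened in this way: keep, for each lower cover, one term that is not below it. In particular, $m$-ladders have breadth at most $m$.

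As in \cite{Maximal,Notaro}, if $I$ is an ideal of a lower finite lattice, then $\pi_I(x)$ denotes the largest element of $I\cap\dn x$. Since $\dn\pi_I(x)=I\cap\dn x$, we have
\begin{equation}\label{eq:proj}
\pi_I\circ\pi_J=\pi_{I\cap J}\qquad\text{and}\qquad\pi_I(x)\wedge\pi_J(y)=\pi_{I\cap J}(x\wedge y).
\end{equation}

\begin{lemma}[{Ditor, \cite[Lemma 5.1]{Ditor}}]\label{lem:ditor}
Let $P$ be a join-semilattice of finite breadth, $I$ an ideal of $P$, and $x\in P\setminus I$. Then $x\vee I$ has smaller breadth than $P$.
\end{lemma}

If $P$ is lower finite and $I$ is infinite, then $x\vee I$ is a lower finite lattice of cardinality $|I|$.

We need two more consequences of finite breadth. For $X,Y\subseteq P$, write $X\le^*Y$ if, for some $x\in P$, the ideal generated by $Y\cup\{x\}$ includes $X$.

\begin{lemma}\label{lem:chain}
Let $P$ be a join-semilattice of breadth at most $m$.
\begin{enumerate}[label={\upshape(\arabic*)}]
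\item If $R_0,\dots,R_m\subseteq P$, then $R_j\le^*\bigcup_{i<j}R_i$ for some $j\le m$.
\item There is a countable join-subsemilattice $I$ such that $X\le^*I$ for every countable $X\subseteq P$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, choose $y_m,\dots,y_0$ in this order, with $y_j\in R_j$ outside the ideal generated by $\bigcup_{i<j}R_i\cup\{y_{j+1},\dots,y_m\}$. Then no $y_j$ is below the join of the others, which is impossible. If (2) fails, we can recursively choose countable sets $R_0,\dots,R_m$ that violate (1).
\end{proof}

Let $\cU$ be an ultrafilter. A statement holds for \emph{almost all} $(\alpha_0,\dots,\alpha_m)$ if it holds for $\cU$-almost all $\alpha_0$, for $\cU$-almost all $\alpha_1$, and so on, with the quantifiers in this order.

\begin{lemma}\label{lem:cover}
Let $R$ be a join-semilattice with $0$, of breadth at most $m$, whose proper ideals have cardinality less than $\lambda$. Let $\cU$ be a uniform ultrafilter on $\lambda$, and let $\langle y_{i,\alpha}:\alpha<\lambda\rangle$, for $i\le m$, be injective sequences in $R$. Then each $\tau\in R$ satisfies $\tau\le\bigvee_{i\le m}y_{i,\alpha_i}$ for almost all $(\alpha_0,\dots,\alpha_m)$.
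\end{lemma}
\begin{proof}
Otherwise the inequality fails for almost all tuples. Fix $j\le m$. For almost all $(\alpha_0,\dots,\alpha_{j-1})$, the ideal
\[
\Big\{a\in R: a\le\bigvee_{i\ne j}y_{i,\alpha_i}\text{ for almost all }(\alpha_{j+1},\dots,\alpha_m)\Big\}
\]
does not contain $\tau$. It therefore has cardinality less than $\lambda$, and $y_{j,\alpha_j}$ lies outside it for almost all $\alpha_j$. So almost all tuples satisfy $y_{j,\alpha_j}\not\le\bigvee_{i\neq j}y_{i,\alpha_i}$. Some tuple does so for every $j\le m$, contrary to the bound on the breadth.
\end{proof}

\section{The restrictions}\label{sec:restr}

In this section we prove Theorem~\ref{thm:main}(1). Admissibility is essentially known; compare \cite[\S2]{Notaro} and \cite[\S2]{Maximal}.

\begin{lemma}\label{lem:adm}
The pair $(\br,\ld)$ is admissible.
\end{lemma}
\begin{proof}
In view of Ditor's results, only the growth conditions need a proof. Let $P$ be a lower finite lattice of finite breadth and cardinality $\aleph_{k+1}$. Take an ideal $I$ of cardinality $\aleph_k$ and some $x\notin I$. By Lemma~\ref{lem:ditor}, $x\vee I$ has smaller breadth than $P$.

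Now suppose that $P$ is an $n$-ladder, and let $y\in x\vee I$. Any two lower covers of $y$ in $x\vee I$ have join $y$. So they lie below distinct lower covers of $y$ in $P$, and all of these are above $x$. A lower cover of $y$ above $\pi_I(y)$ is not above $x$, because $y=x\vee\pi_I(y)$. Hence $x\vee I$ is an $(n-1)$-ladder.
\end{proof}

By Fact~\ref{fact:set}(4), the next proposition gives the statement about jumps. Notaro \cite{Squares} used square sequences to step up a special class of ladders. We need to step up arbitrary lower finite lattices, and we do so with a lattice-valued version of Todorcevic's function $\rho$ \cite{Walks}.

\begin{proposition}
If $k\ge2$ and $\square_{\omega_{k-1}}$ holds, then $\br(k)\le\br(k-1)+1$ and $\ld(k)\le\ld(k-1)+1$.
\end{proposition}
\begin{proof}
Let $\mu=\omega_{k-1}$. Fix a $\square_\mu$-sequence $\langle C_\beta:\beta<\mu^+\rangle$, with $C_{\beta+1}=\{\beta\}$. Let $Q=\{a_\xi:\xi<\mu\}$ be a lower finite lattice, enumerated injectively. By recursion on $\beta$ we define $w_\beta(\gamma)\in Q$ for $\gamma\in C_\beta$, and $\varrho(\alpha,\beta)\in Q$ for $\alpha\le\beta$. With $\xi=\mathrm{otp}(C_\beta\cap\gamma)$, let
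\[
w_\beta(\gamma)=\begin{cases}a_\xi\vee w_\beta(\gamma')\vee\varrho(\gamma',\gamma)&\text{if $C_\beta\cap\gamma$ has a maximum $\gamma'$,}\\ a_\xi&\text{otherwise.}\end{cases}
\]
Let $\varrho(\beta,\beta)=0$. For $\alpha<\beta$, let $\varrho(\alpha,\beta)=w_\beta(\gamma)\vee\varrho(\alpha,\gamma)$, where $\gamma=\min(C_\beta\setminus\alpha)$.

Fix $c\in Q$. Only finitely many $\gamma\in C_\beta$ have $w_\beta(\gamma)\le c$. By induction on $\beta$, the set $\{\alpha\le\beta:\varrho(\alpha,\beta)\le c\}$ is therefore finite. We also prove, by induction on $\beta$, that
\begin{equation}\label{eq:rho}
\text{if $\alpha\le\delta\le\beta$ and $\varrho(\delta,\beta)\le c$, then }\ \varrho(\alpha,\beta)\le c\iff\varrho(\alpha,\delta)\le c.
\end{equation}

First let $\gamma\in C_\beta\setminus\alpha$ satisfy $w_\beta(\gamma)\le c$. We check by induction on $\gamma$ that $\varrho(\alpha,\beta)\le c$ if and only if $\varrho(\alpha,\gamma)\le c$. For $\gamma=\min(C_\beta\setminus\alpha)$ this follows from the definition. If $\gamma>\alpha$ is a limit point of $C_\beta$, then coherence gives $\varrho(\alpha,\beta)=\varrho(\alpha,\gamma)$. In the remaining case $\alpha\le\gamma'=\max(C_\beta\cap\gamma)$, and $w_\beta(\gamma')\vee\varrho(\gamma',\gamma)\le c$. By the two induction hypotheses, both inequalities are then equivalent to $\varrho(\alpha,\gamma')\le c$. To get \eqref{eq:rho} for $\delta<\beta$, apply this to $\gamma=\min(C_\beta\setminus\delta)$, and then apply \eqref{eq:rho} to $\alpha\le\delta\le\gamma$.

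On $\mu^+\times Q$, let $(\alpha,a)\le(\beta,b)$ if $\alpha\le\beta$ and $a\vee\varrho(\alpha,\beta)\le b$. By \eqref{eq:rho}, this is a partial order in which
\[
\bigvee_i(\alpha_i,b_i)=\Big(\beta,\bigvee_i\big(b_i\vee\varrho(\alpha_i,\beta)\big)\Big),\qquad\text{where }\beta=\max_i\alpha_i.
\]
It is lower finite, and the formula shows that its breadth exceeds that of $Q$ by at most one. A lower cover of $(\beta,b)$ is either $(\beta,b')$ for a lower cover $b'$ of $b$, or $(\alpha,b)$ for the largest $\alpha<\beta$ with $\varrho(\alpha,\beta)\le b$. Adjoining a least element, we obtain the lattices required for both inequalities.
\end{proof}

\section{Closure systems}\label{sec:closure}

A \emph{closure system} on a set $E$ is a family of subsets of $E$ that contains $E$ and is closed under intersections and directed unions. Its members are called \emph{closed}, and $\cl(Y)$ is the least closed set including $Y$.

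\subsection{Finite systems omitted by ladders}
A finite closure system has \emph{breadth at most $2$} if every set has a subset of size at most $2$ with the same closure. Equivalently, among any three points, one is in the closure of the other two.

\begin{definition}
Let $\cL$ be a closure system on a finite set $N$. A join-semilattice $R$ with $0$ \emph{omits} $\cL$ if, for every family $\langle y_j:j\in N\rangle$ in $R$, there are $K\in\cL$ and $j\in N\setminus K$ such that $y_j\le\bigvee_{i\in K}y_i$.
\end{definition}

If $R$ has breadth at most $m$, then it omits the power set $\cP(m+1)$. Ladders omit much thinner systems, which we obtain by iterating Danzer's power construction \cite{Danzer}. Homology is taken over $\mathbb{Z}/2$. For the nerve and crosscut theorems, see \cite[\S10]{Bjorner}.

\begin{proposition}\label{prop:omit}
For every $m\ge2$ there is a finite closure system that has breadth at most $2$, contains all singletons, and is omitted by every $m$-ladder.
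\end{proposition}
\begin{proof}
Let $N_1$ be a singleton and $\cL_1=\cP(N_1)$. Given $\cL_h$ on $N_h$, let $N_{h+1}=\{0,1\}^{N_h}$. Let $\cL_{h+1}$ consist of $\emptyset$ and the subcubes
\[
[u,K]=\{u'\in N_{h+1}:u'\text{ agrees with $u$ outside }K\}\qquad(u\in N_{h+1},\ K\in\cL_h).
\]
This is a closure system containing all singletons.

We check by induction that the breadth is at most $2$. Given $u_0,u_1,u_2\in N_{h+1}$, let $u$ be their coordinatewise majority, and let $F_i$ be the set on which $u_i$ differs from $u$. The sets $F_i$ are pairwise disjoint, so the closure of $\{u_i,u_j\}$ is $[u,\cl(F_i\cup F_j)]$ for $i\neq j$. By the induction hypothesis, some $F_i$ is included in the closure of the union of the other two. Then $u_i$ is in the closure of the other two points.

An interval of $\cL_{h+1}$ with nonempty least element is isomorphic to an interval of $\cL_h$, and a one-dimensional subcube has two points. It follows by induction that $\cL_h$ is graded of rank $h$, and that each interval of length $2$ has exactly two interior elements. Fix $h=m+2$. The sum of all maximal chains of $\cL_h\setminus\{\emptyset,N_h\}$ is then a nonzero cycle in the top dimension $m$ of the order complex. By the crosscut theorem, this complex is homotopy equivalent to
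\[
\Delta=\bigcup\{\cP(K):K\in\cL_h,\ K\ne N_h\}.
\]
Thus $H_m(\Delta)\neq0$.

Now let $P$ be an $m$-ladder and $\langle y_j:j\in N_h\rangle$ a family in $P$. For $p\in P$, let $N(p)=\{j:y_j\le p\}$. For a finite downward closed set $D\subseteq P$, let $\Delta(D)=\bigcup_{p\in D}\cP(N(p))$. We claim that $H_m(\Delta(D))=0$, and argue by induction on $|D|$. If $p\neq0$ is maximal in $D$, then $\Delta(D\setminus\{p\})\cap\cP(N(p))$ is the union of the simplices $\cP(N(p'))$, where $p'$ ranges over the lower covers of $p$. By the nerve theorem, a union of at most $m$ simplices has no homology in degree $m-1$. The claim follows from the Mayer--Vietoris sequence.

Suppose that the family witnesses that $P$ does not omit $\cL_h$. Then $N(\bigvee_{i\in K}y_i)=K$ for all $K\in\cL_h$. Let $D$ be the downward closure of the set of these joins for $K\ne N_h$. Then $\Delta(D)=\Delta$, a contradiction.
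\end{proof}

\subsection{Infinite systems of finite dimension}
A closure system $\cX$ is \emph{small} if the closure of each finite set has cardinality at most $\aleph_1$. In that case $|\cl(Y)|\le|Y|+\aleph_1$ for all $Y$. It is \emph{$\sigma$-directed} if every countable set is included in the closure of a finite set. It has \emph{dimension at most $d$} if, for each finite $F$, the family $\{X\cap F:X\in\cX\}\setminus\{F\}$ has at most $d$ maximal members.

The next proof uses iterated filtrations. For related constructions, see \cite[\S3]{Maximal} and the ordering systems of \cite{BKP}.

\begin{lemma}\label{lem:system}
Let $\cY$ be a small closure system on a set $E$ with $|E|\le\aleph_{d+1}$. Then there is a small, $\sigma$-directed closure system $\cX\subseteq\cY$ on $E$ of dimension at most $d$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, take $\cX=\{E\}$. For $d>0$ we may assume that $|E|=\aleph_{d+1}$. Choose a continuous, strictly increasing chain $\langle Y_\beta:\beta\le\omega_{d+1}\rangle$ in $\cY$ that starts with the closure of $\emptyset$ and ends with $E$, such that $|Y_\beta|\le\aleph_d$ for $\beta<\omega_{d+1}$. We call $Y_{\alpha+1}\setminus Y_\alpha$ the \emph{layer} $\alpha$.

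We recursively choose closure systems $\cD_\alpha$ on $Y_{\alpha+1}$. Suppose they are given for $\alpha<\beta$. Let $\cX_\beta$ consist of the sets $X$ with $Y_0\subseteq X\subseteq Y_\beta$ such that $X\cap Y_{\alpha+1}\in\cD_\alpha$ whenever $X$ meets the layer $\alpha$. This is a closure system on $Y_\beta$. The construction will ensure that it includes every $\cD_\alpha$ with $\alpha<\beta$, and so it is small. If $\beta<\omega_{d+1}$, then
\[
\{X\in\cY:X\subseteq Y_{\beta+1}\text{ and }X\cap Y_\beta\in\cX_\beta\}
\]
is a closure system on $Y_{\beta+1}$. It is small, as one sees by alternating the two closure operations $\omega$ times. Let $\cD_\beta$ be a subsystem of it given by the induction hypothesis for $d-1$.

Let $\cX=\cX_{\omega_{d+1}}$. Each member of $\cX$ is the union of a chain in $\cY$, so $\cX\subseteq\cY$. A countable set is included in the $\cD_\beta$-closure of a finite set $F$, for some $\beta$. We may assume that $F$ meets the layer $\beta$, and then this closure is also the $\cX$-closure of $F$. So $\cX$ is $\sigma$-directed.

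Finally, let $F\not\subseteq Y_0$ be finite, and let $\beta$ be the last layer that it meets. If $X\in\cX$, then $X\cap F$ is either included in $Y_\beta\cap F$ or equal to $X'\cap F$ for some $X'\in\cD_\beta$. Since $Y_\beta\in\cX$ and $\cD_\beta\subseteq\cX$, the dimension is at most $1+(d-1)$.
\end{proof}

\section{Generic lattices}\label{sec:generic}

Throughout this section we assume $\mathsf{CH}$, and we fix a countable set $\Omega$. For each $\iota\in\Omega$ we fix the following data:
\begin{itemize}
\item a set $E_\iota$ with a small, $\sigma$-directed closure system of dimension at most $d_\iota$;
\item a number $n_\iota$ with $d_\iota+2\le n_\iota\le\infty$;
\item a \emph{type}, which is either \emph{breadth} or \emph{ladder}.
\end{itemize}
The sets $E_\iota$ are pairwise disjoint, with union $E$. A set $X\subseteq E$ is \emph{closed} if each $X\cap E_\iota$ is closed.

The \emph{support} of a pair $v=(F,\xi)\in[E_\iota]^{<\omega}\times\omega_1$ is $\supp(v)=F$. For a set $B$ of such pairs, $\supp(B)$ is the union of their supports, and $B\res X=\{v\in B:\supp(v)\subseteq X\}$.

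\begin{definition}
An \emph{$\iota$-condition} is a countable lower finite lattice $B$, whose underlying set is included in $[E_\iota]^{<\omega}\times\omega_1$ and whose least element is $(\emptyset,0)$, such that:
\begin{enumerate}
\item $B\res X$ is an ideal of $B$ for every closed $X$;
\item if $n_\iota<\infty$, then $B$ has breadth at most $n_\iota$ or is an $n_\iota$-ladder, according to the type of $\iota$;
\item if $n_\iota=\infty$, then $B$ has just one element.
\end{enumerate}
We say that $B'$ \emph{extends} $B$ if $B$ is an ideal of $B'$, with the induced order. The forcing $\bS$ is the full support product, over $\iota\in\Omega$, of the posets of $\iota$-conditions.
\end{definition}

Supports and restrictions of members of $\bS$ are defined coordinatewise. The coordinatewise union of a decreasing $\omega$-sequence is a condition, so $\bS$ is $\sigma$-closed. The union of the $\iota$-th coordinates of a generic filter is a lower finite lattice $\Lambda_\iota$, which satisfies (2) and has each of these coordinates as an ideal. Coordinates with $n_\iota=\infty$ are included only for uniformity. The statements below are trivial for them, and we ignore them in the proofs.

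\subsection{Amalgamation}
The first lemma is the successor step in Ditor's construction of an uncountable $2$-ladder.

\begin{lemma}\label{lem:cap}
Let $\langle b_i:i<\omega\rangle$ be a cofinal sequence in an $\iota$-condition $B$. Some extension of $B$ has elements $t_i$ such that $\pi_B[\up t_i]\subseteq\{b_j:j\ge i\}$ for all $i$. If $n_\iota<\infty$, its support can be made to contain any given point of $E_\iota$.
\end{lemma}
\begin{proof}
Identify $B$ with $B\times\{0\}\subseteq B\times\omega$, and add the elements $t_i=(b_i,i+1)$. The result is directed and closed under meets, so it is a lattice. Each $t_i$ has at most two lower covers. Choose a finite $F$, containing the given point, such that $\supp(B)\subseteq\cl(F)$. Rename the $t_i$ as unused pairs with support $F$. The restriction of the new lattice to a closed set $X$ is then either the whole lattice or $B\res X$.
\end{proof}

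\begin{lemma}\label{lem:amalg}
Let $B_j$, for $j<N$, be finitely many $\iota$-conditions with a common ideal $A$. Suppose that for $0<j<N$ there is a closed set $X_j\supseteq\bigcup_{i<j}\supp(B_i)$ with $B_j\res X_j=A$. Let $\langle b^j_i:i<\omega\rangle$ be a cofinal sequence in $B_j$, and suppose that $a_i=\pi_A(b^j_i)$ does not depend on $j$.

Call $j$ \emph{detachable} if $B_j\res X=A$ for some closed $X\supseteq\bigcup_{i\ne j}\supp(B_i)$. Let $\cL$ be a closure system on $N$ satisfying one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\cL=\{N\}$;
\item $\cL=\cP(N)$, and at most $n_\iota-d_\iota$ indices are not detachable;
\item $\iota$ has breadth type, and $\cL$ has breadth at most $2$ and contains all singletons.
\end{enumerate}
Then the $B_j$ have a common extension $D$, with a cofinal sequence $\langle t_i:i<\omega\rangle$ and elements $e_K$ for $K\in\cL$, such that:
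\begin{enumerate}[label={\upshape(\arabic*)}]
\item $v=\bigvee_{j<N}\pi_{B_j}(v)$ for all $v\in D$;
\item $\pi_{B_j}(t_i)=b^j_i$;
\item $\pi_{B_j}(e_K)$ equals $b^j_0$ if $j\in K$, and equals $a_0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=d_\iota$. Let $\Phi$ be the set of all $v\in\prod_{j<N}B_j$ for which $\pi_A(v_j)$ does not depend on $j$. It is closed under coordinatewise meets. Let $S(v)=\{j:v_j\notin A\}$. We identify $b\in B_j$ with the tuple that has $b$ in place $j$ and $\pi_A(b)$ elsewhere. This is consistent, because any two of the $B_j$ intersect in $A$. Thus $B_j$ becomes the downward closed set $\{v\in\Phi:S(v)\subseteq\{j\}\}$.

For closed $X$, let $\rho_X$ act as $\pi_{B_j\res X}$ on each coordinate $j$. For $K\subseteq N$, let $\sigma_K$ act as the identity on the coordinates in $K$ and as $\pi_A$ on the others. By \eqref{eq:proj}, these maps send $\Phi$ into $\Phi$, they commute, and
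\[
\rho_X\sigma_K(v)\wedge\rho_{X'}\sigma_{K'}(v')=\rho_{X\cap X'}\sigma_{K\cap K'}(v\wedge v').
\]
Put $t_i=\langle b^j_i:j<N\rangle$ and $e_K=\sigma_K(t_0)$, and let
\[
D=\bigcup_{j<N}B_j\ \cup\ \{\rho_X(t_i):X\text{ closed},\ i<\omega\}\ \cup\ \{\rho_X(e_K):X\text{ closed},\ K\in\cL\}.
\]
This set is countable, lower finite, and closed under meets and under each $\rho_X$. The $t_i$ are cofinal in it. So $D$ is a lattice, and each $B_j$ is an ideal of $D$. We have $\pi_{B_j}(v)=v_j$, which gives (1)--(3).

Call $v\in D$ \emph{new} if it belongs to no $B_j$, that is, if $|S(v)|\ge2$. Rename each new $v$ as an unused pair with support $\bigcup_j\supp(v_j)$. Then $D\res X$ is the set of fixed points of $\rho_X$ in $D$. It is downward closed and has the cofinal sequence $\langle\rho_X(t_i):i<\omega\rangle$, so it is an ideal.

It remains to check the bound $n_\iota$ at each new element $v$. Call $\rho_X(v)$ a \emph{shadow} of $v$ if it differs from $v$. Let $F=\supp(\dn v)$. The element $\rho_X(v)$ depends monotonically on $X\cap F$, and it equals $v$ exactly when $F\subseteq X$. Hence $v$ has at most $d$ maximal shadows.

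\smallskip
\emph{Case 1: $v=\rho_X(t_i)$, with $i$ least possible, and either $i>0$ or \textup{(a)} holds.} Let $j=\max S(v)$ and $w<v$. If $w\in B_j$, then $w\le\pi_{B_j}(v)<v$. If $w\in B_{j'}$ with $j'\ne j$, then $w$ is below the shadow $\rho_{X_j}(v)$. If $w=\rho_{X'}(t_{i'})$ with $i'\ge i$, then $w=w\wedge v=\rho_{X'}(v)$ is a shadow. In all other cases $i>0$ and $w\le t_{i-1}$, so $w\le\rho_X(t_{i-1})<v$. Thus $v$ has at most $d+2\le n_\iota$ lower covers.

\smallskip
\emph{Case 2: $v=\rho_X(e_K)$, and \textup{(b)} or \textup{(c)} holds.} Let $w<v$. If $w\in B_j$, then $w\le\sigma_{\{j\}}(v)<v$. Otherwise $w=w\wedge v$ has the form $\rho_{X'}\sigma_{K'}(v)$. In either case, $w$ lies below a shadow or below some $\sigma_{K'}(v)<v$ with $K'\in\cL$.

Under (b), we may take $K'$ of the form $N\setminus\{j\}$. If $j$ is detachable, then $\sigma_{K'}(v)$ is itself a shadow. So $v$ has at most $d+(n_\iota-d)$ lower covers.

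Under (c), let $v=\bigvee W$. For each maximal shadow, select a member of $W$ that is not below it. Select also at most two members $w$ of $W$ whose sets $S(w)$ together have the same $\cL$-closure as $\bigcup_{w\in W}S(w)$. The join $v'$ of the selected elements is below no shadow. If $v'\le\sigma_{K'}(v)$ with $K'\in\cL$, then $S(w)\subseteq K'$ for all $w\in W$. Then $\sigma_{K'}(v)$ is an upper bound of $W$, so it equals $v$. Hence $v'=v$, and $v$ is the join of at most $d+2$ members of $W$.
\end{proof}

To find matching cofinal sequences, we compare projected upper cones. Let $Z$ be closed, $q\in\bS$, and $v\in q(\iota)$. The \emph{trace} of $v$ is
\[
\tr_Z(q,v)=\pi_{q(\iota)\res Z}[\up v],
\]
where the cone is taken in $q(\iota)$. It can only grow when $q$ is extended or $v$ is decreased.

\begin{definition}
Let $s\le q\res Z$ with $\supp(s)\subseteq Z$. An element $e\in s(\iota)$ \emph{mirrors} $v\in q(\iota)$ if $\pi_{q(\iota)\res Z}(b)\in\tr_Z(q,v)$ for all $b\ge e$ in $s(\iota)$. We say that $s$ \emph{reflects} $q$ over $Z$ if, for all $\iota$, each element of $q(\iota)$ is mirrored by an element of $s(\iota)$.
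\end{definition}

If $e$ mirrors $v$, it still does so in every extension of $s(\iota)$, because $b\ge e$ implies $\pi_{s(\iota)}(b)\ge e$.

\begin{lemma}\label{lem:reflect}
If $s$ reflects $q$ over $Z$, then there is $q'\le s,q$ with $q'\res Z=s$. Given $v\in q(\iota)$ and $b\in s(\iota)$ with $\pi_{q(\iota)\res Z}(b)\in\tr_Z(q,v)$, we can also arrange that $b\in\tr_Z(q',v)$.
\end{lemma}
\begin{proof}
In each coordinate $\iota$, let $A=q(\iota)\res Z$. We build cofinal sequences $\langle b_i\rangle$ in $s(\iota)$ and $\langle c_i\rangle$ in $q(\iota)$ with $\pi_A(b_i)=\pi_A(c_i)$. In the distinguished coordinate, start with $b_0=b$ and a suitable $c_0\ge v$. Elsewhere start with $0$.

Given $b_i$ and $c_i$, take $c\ge c_i$ above the $i$-th element of $q(\iota)$. Take $b_{i+1}\ge b_i$ above the $i$-th element of $s(\iota)$ and above an element that mirrors $c$. Then some $c_{i+1}\ge c$ has $\pi_A(c_{i+1})=\pi_A(b_{i+1})$.

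Now apply Lemma~\ref{lem:amalg}(a) with $N=2$ and $X_1=Z$. Clause (1) gives $q'\res Z=s$, and $t_0$ witnesses that $b\in\tr_Z(q',v)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\lambda=\omega_k$ with $2\le k<\omega$. Let $r_\alpha\in\bS$ for $\alpha<\lambda$, and choose a cofinal sequence in each $r_\alpha(\iota)$. There are a stationary $S\subseteq\lambda$, a condition $A$, and an increasing sequence $\langle X_\alpha:\alpha<\lambda\rangle$ of closed sets of cardinality less than $\lambda$ such that, for $\beta<\alpha$ in $S$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $r_\beta\res X_\beta=r_\alpha\res X_\alpha=A$ and $\supp(r_\beta)\subseteq X_\alpha$;
\item the chosen sequences of $r_\beta$ and $r_\alpha$ have the same projections to $A$;
\item $r_\beta$ reflects $r_\alpha$ over $X_\alpha$.
\end{enumerate}
If $|E|\le\lambda$, we can require that $\bigcup_\alpha X_\alpha=E$.
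\end{lemma}
\begin{proof}
Choose a continuous sequence $\langle X_\alpha\rangle$ with $\supp(r_\beta)\subseteq X_{\beta+1}$, exhausting $E$ if $|E|\le\lambda$. For $\alpha$ of uncountable cofinality, the support of $r_\alpha\res X_\alpha$ is included in some earlier $X_{\alpha'}$. By Fodor's lemma, $\alpha'$ is constant on a stationary set.

To each $\alpha$ in this set, attach the condition $r_\alpha\res X_\alpha$, the projections to it of the chosen sequences, and the families $\{\tr_{X_\alpha}(r_\alpha,v):v\in r_\alpha(\iota)\}$ for $\iota\in\Omega$. By $\mathsf{CH}$ there are at most $\aleph_{k-1}^{\aleph_0}=\aleph_{k-1}$ possibilities for these data. So they are constant on a stationary set $S$.
\end{proof}

By the case $k=2$ and Lemma~\ref{lem:reflect}, $\bS$ has the $\aleph_2$-cc. It therefore preserves cardinals. If $n_\iota<\infty$ and $E_\iota$ is uncountable, then $|\Lambda_\iota|=|E_\iota|$ by Lemma~\ref{lem:cap}.

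\subsection{Wide sets}
For the rest of this section, suppose that $|E|\le\lambda=\omega_k$, where $2\le k<\omega$. Fix $\iota$ and write $\Lambda=\Lambda_\iota$.

Let $a\in\Lambda$. An element $e\ge a$ \emph{avoids $Y$ over $a$} if $Y\cap\dn e\subseteq\dn a$. A set $\Gamma\subseteq\up a$ is \emph{wide over $a$} if every $Y\subseteq\Lambda$ of cardinality less than $\lambda$ is avoided over $a$ by some member of $\Gamma$. A \emph{sunflower over $a$} is a sequence $\langle e_\alpha:\alpha<\lambda\rangle$ such that $e_\alpha\wedge e_\beta=a$ for $\alpha\ne\beta$; terms equal to $a$ are allowed. A simple recursion shows that every wide set contains the terms of a sunflower.

A closure system $\cL$ on a positive integer $N$ is \emph{available at $\iota$} if it satisfies condition (c) of Lemma~\ref{lem:amalg}, or if
\begin{equation}\label{eq:avail}
\cL=\cP(N)\quad\text{and}\quad k\le N\le n_\iota-d_\iota+k-1.
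\end{equation}

\begin{lemma}\label{lem:generic}
The following hold in every $\bS$-generic extension.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $\Gamma$ is wide over $a$, then there is a countable $W\subseteq\Lambda$ such that $b\vee\Gamma$ is wide over $b$ whenever $b$ avoids $W$ over $a$.
\item Let $\cL$ be available at $\iota$, and let $\langle e_\alpha:\alpha<\lambda\rangle$ be a sunflower over $a$. Let $W_\alpha\subseteq\Lambda$ be countable for $\alpha<\lambda$, and let $Y\in[\Lambda]^{<\lambda}$. Then there are $\alpha_j$, for $j<N$, and elements $b_K$, for $K\in\cL$, such that $b_K$ avoids $Y\cup\bigcup_{j\notin K}W_{\alpha_j}$ over $a$, and $e_{\alpha_j}\le b_K$ for $j\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are density arguments, and they begin in the same way. Let $s_0$ force the hypotheses, with $a\in s_0(\iota)$. For (1), fix a name for a sunflower over $a$ with terms in $\Gamma$. For each $\alpha$, choose $r_\alpha\le s_0$ that decides $e_\alpha$ and has $e_\alpha\in r_\alpha(\iota)$. For (2), let $r_\alpha$ also decide $W_\alpha$, with $W_\alpha\subseteq r_\alpha(\iota)$. Apply Lemma~\ref{lem:thin}, with $\bigcup_\alpha X_\alpha=E$ and with the sequence chosen in $r_\alpha(\iota)$ starting at $e_\alpha$.

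For $\alpha\in S$, the element $\pi_{A(\iota)}(e_\alpha)$ does not depend on $\alpha$, and it is above $a$. Any two of these conditions $r_\alpha$ are compatible, and $e_\alpha\wedge e_\beta=a$ is forced. Hence $\pi_{A(\iota)}(e_\alpha)=a$. By the chain condition, if $\dot Y$ names a member of $[\Lambda]^{<\lambda}$, then $\supp(\dot Y)\subseteq X_\alpha$ is forced for all sufficiently large $\alpha$.

\smallskip
(1) Let $\beta=\min S$. We show that $r_\beta$ forces that $W=A(\iota)$ is as required. Let $s\le r_\beta$, let $b\in s(\iota)$ satisfy $\pi_{A(\iota)}(b)=a$, and let $\dot Y$ be as above. Choose $\alpha>\beta$ in $S$ so large that $X_\alpha$ includes $\supp(s)$ and is forced to include $\supp(\dot Y)$. Then $s$ reflects $r_\alpha$ over $X_\alpha$, and $a\in\tr_{X_\alpha}(r_\alpha,e_\alpha)$. By Lemma~\ref{lem:reflect}, some $q'\le s,r_\alpha$ has an element above $e_\alpha$ whose projection to $q'(\iota)\res X_\alpha$ is $b$. So $q'$ forces that $b\vee e_\alpha$ avoids $\dot Y$ over $b$.

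\smallskip
(2) Discarding an initial segment of $S$, assume that $\supp(\dot Y)\subseteq X_\alpha$ is forced for all $\alpha\in S$. We choose $\alpha_0<\dots<\alpha_{N-1}$ in $S$. Under (c), any choice will do.

Under \eqref{eq:avail}, choose the first $N-k+1$ of them arbitrarily. Let $F_0$ be the set of these, and let $S'$ be the part of $S$ above $F_0$. For $F\in[S']^{k-2}$, let $X(F)$ be the closure of $\bigcup_{\beta\in F_0\cup F}\supp(r_\beta)$. The sets $\supp(r_\alpha)\setminus X_\alpha$, for $\alpha\in S'$, are pairwise disjoint. So at most $\aleph_1$ of them meet $X(F)$, and for every other $\alpha\in S'$ we have $r_\alpha\res X(F)=A$. By Fact~\ref{fact:set}(3), we can choose the last $k-1$ indices so that all of them are detachable. This leaves at most $N-k+1\le n_\iota-d_\iota$ indices that are not.

Now amalgamate the conditions $r_{\alpha_j}$ by Lemma~\ref{lem:amalg}, using $\cL$ in the coordinate $\iota$ and case (a) in the others. Let $b_K$ be the element called $e_K$ in that lemma. By its clause (3), $b_K$ is above $e_{\alpha_j}$ for $j\in K$, and it avoids $W_{\alpha_j}$ over $a$ for $j\notin K$. By its clause (1), the restriction of the amalgam to $X_{\alpha_0}$ is $A$. Since $\pi_{A(\iota)}(b_K)=a$, the amalgam forces that $b_K$ avoids $\dot Y$ over $a$.
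\end{proof}

Lemma~\ref{lem:cover} produces large joins in a semilattice $R$. The next proposition shows that, if $R$ omits an available system, this can be done while a corresponding join in $\Lambda$ avoids a prescribed set. It is the point at which the lower bounds for $\br$ and $\ld$ arise.

\begin{proposition}\label{prop:key}
For all $m,N<\omega$ there is $M<\omega$, depending only on $m$ and $N$, such that the following holds in every $\bS$-generic extension.

Let $R$ be a join-semilattice with $0$, of breadth at most $m$, whose proper ideals have cardinality less than $\lambda$. Suppose that $R$ omits a closure system $\cL$ on $N$ that is available at $\iota$. Let $\langle e_\alpha:\alpha<\lambda\rangle$ be a sunflower over $a$ in $\Lambda$, and let $\langle y_{i,\alpha}:\alpha<\lambda\rangle$, for $i<M$, be injective sequences in $R$. Then, for every nonzero $\tau\in R$ and every $Y\in[\Lambda]^{<\lambda}$, there are $\alpha_i<\lambda$, for $i<M$, such that
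\[
\tau\le\bigvee_{i<M}y_{i,\alpha_i}\qquad\text{and}\qquad\bigvee_{i<M}e_{\alpha_i}\text{ avoids $Y$ over $a$.}
\]
Every larger $M$ has the same property.
\end{proposition}
\begin{proof}
Let $M_0=0$ and $M_{t+1}=N(M_t+1)$, and take $M\ge M_{m+1}$. Fix $\tau$ and a uniform ultrafilter on $\lambda$. Call $z\in R$ \emph{$t$-good} if, for all $i_1,\dots,i_t<M$, we have
\[
\tau\le z\vee y_{i_1,\alpha_1}\vee\dots\vee y_{i_t,\alpha_t}\quad\text{for almost all }(\alpha_1,\dots,\alpha_t).
\]
For $H\subseteq M$, let $\Gamma(H,z)$ be the set of all $b\ge a$ for which there are $H'\subseteq H$ and $\langle\alpha_i:i\in H'\rangle$ with $e_{\alpha_i}\le b$ for $i\in H'$ and $\tau\le z\vee\bigvee_{i\in H'}y_{i,\alpha_i}$.

We prove by induction on $t$ that $\Gamma(H,z)$ is wide over $a$ whenever $z$ is $t$-good and $|H|\ge M_t$. If $t=0$, then $a\in\Gamma(H,z)$, which suffices.

Let $z$ be $(t+1)$-good and $|H|\ge M_{t+1}$. For $j<N$, choose pairwise disjoint sets $H_j\cup\{i_j\}\subseteq H$, with $|H_j|=M_t$ and $i_j\notin H_j$. For almost all $\alpha$, each element $z\vee y_{i_j,\alpha}$ is $t$-good. For these $\alpha$, the sets
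\[
\Gamma_{j,\alpha}=\Gamma(H_j,z\vee y_{i_j,\alpha})\qquad(j<N)
\]
are wide over $a$. Let $W_\alpha$ be the union of the countable sets that Lemma~\ref{lem:generic}(1) assigns to them.

Given $Y$, apply Lemma~\ref{lem:generic}(2) to these $\lambda$ many indices $\alpha$, obtaining $\alpha_j$ and $b_K$. Since $R$ omits $\cL$, there are $K\in\cL$ and $j\notin K$ such that
\begin{equation}\label{eq:collapse}
y_{i_j,\alpha_j}\le\bigvee_{j'\in K}y_{i_{j'},\alpha_{j'}}.
\end{equation}
The element $b_K$ avoids $W_{\alpha_j}$ over $a$. So there is $e\in\Gamma_{j,\alpha_j}$ such that $b_K\vee e$ avoids $Y$ over $b_K$, and hence over $a$. By \eqref{eq:collapse}, the witnesses for $e\in\Gamma_{j,\alpha_j}$, together with the pairs $(i_{j'},\alpha_{j'})$ for $j'\in K$, show that $b_K\vee e\in\Gamma(H,z)$. This completes the induction.

By Lemma~\ref{lem:cover}, $0$ is $(m+1)$-good. So some $b\in\Gamma(M,0)$ avoids $Y$ over $a$. The corresponding set $H'$ is nonempty, because $\tau\ne0$. For $i\notin H'$, let $\alpha_i$ repeat one of the ordinals already chosen.
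\end{proof}

\section{The main result}\label{sec:main}

Assume the hypotheses of Theorem~\ref{thm:main}(2). Choose an increasing sequence $\langle\kappa_k:1\le k<\omega\rangle$ with $\kappa_1=\omega_1$, such that $\kappa_k$ is Mahlo if $k$ is a jump and $\kappa_k=\kappa_{k-1}^+$ otherwise. Let $\bC$ be the full support product of the forcings $\bC_k=\Coll(\kappa_{k-1},{<}\kappa_k)$, over all jumps $k$. This forcing is $\sigma$-closed, so it preserves $\mathsf{CH}$. By the usual factor analysis and Easton's lemma, it forces $\kappa_k=\omega_k$ for all $k\ge1$.

In $\V^{\bC}$, define $\bS$ as in Section~\ref{sec:generic} from the following data. Let $\Omega=(\omega\setminus2)\times2$. For $\iota=(l,\varepsilon)$, let $E_\iota=\{\iota\}\times\kappa_l$ and $d_\iota=l-1$, and apply Lemma~\ref{lem:system} to $\cP(E_\iota)$. The index $(l,0)$ has breadth type and $n_{(l,0)}=f(l)$. The index $(l,1)$ has ladder type and $n_{(l,1)}=g(l)$. Admissibility gives $n_\iota\ge l+1=d_\iota+2$.

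\begin{theorem}\label{thm:lower}
For every jump $k$, the forcing $\bC*\dot\bS$ forces $\br(k)\ge f(k)$ and $\ld(k)\ge g(k)$.
\end{theorem}

Theorem~\ref{thm:main}(2) follows. Indeed, the lattices $\Lambda_\iota$ witness $\br\le f$ and $\ld\le g$. The reverse inequalities hold at jumps by Theorem~\ref{thm:lower}, and elsewhere by Lemma~\ref{lem:adm} and induction.

Corollary~\ref{cor:single} follows by forcing over $\mathsf{L}$ with a pair whose only jump is $k$. For Corollary~\ref{cor:levy}, take $f(k)=g(k)=\infty$ for all $k\ge2$, so that $\bS$ is trivial. Here $\mathsf{CH}$ may be assumed, since $\Coll(\omega_1,{<}\kappa)$ is equivalent to its product with a small $\sigma$-closed collapse that forces $\mathsf{CH}$.

We now prove Theorem~\ref{thm:lower}. Fix a jump $k$, and let $\kappa=\kappa_k$. The product of the factors of $\bC$ above $k$ is $\kappa$-closed, and the product of those below $k$ has cardinality less than $\kappa$. After forcing with both, $\kappa$ is still Mahlo. From now on, $\V$ denotes this intermediate model.

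Let $\bP$ consist of the pairs $(w,q)$ such that $w\in\bC_k$ forces $\check q\in\dot\bS$. It is dense in $\bC_k*\dot\bS$ and has the $\kappa$-cc. Its decreasing $\omega$-sequences have their coordinatewise unions as lower bounds. For $p=(w,q)$ we write $p(\iota)$ for $q(\iota)$. All the extensions of $\V$ considered below have the same countable subsets of $\V$.

Let $G$ be $\bP$-generic, and suppose that the theorem fails in $\V[G]$. Then there are a lower finite lattice $P=(\kappa,\preceq)$ and an integer $m$ such that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $P$ has breadth at most $m$, and $m<f(k)$;
\item $P$ is an $m$-ladder, and $m<g(k)$.
\end{enumerate}
In both cases $P$ has breadth at most $m$, and so $m\ge k+1$. Fix a name for $P$ that every condition forces to be a lower finite lattice on $\kappa$.

Call $\iota=(l,\varepsilon)$ \emph{high} if $l\ge k$, and \emph{low} otherwise. For each high $\iota$ we choose a closure system $\cL_\iota$ that is available at $\iota$ and omitted by $P$. If (II) holds and $\iota$ has breadth type, we take the system given by Proposition~\ref{prop:omit}. In all other cases, admissibility gives $n_\iota\ge m+1+(l-k)$. This is the upper bound in \eqref{eq:avail} for $N=m+1$, and we take $\cL_\iota=\cP(m+1)$. At most two systems occur, so we can fix one number $M$ that satisfies Proposition~\ref{prop:key} for all of them.

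\subsection{Intermediate models}
Take a large regular $\theta$ and a continuous chain $\langle\mathfrak{N}_\alpha:\alpha<\kappa\rangle$ of elementary submodels of $H(\theta)^\V$. We require that they have cardinality less than $\kappa$, contain the forcings and names fixed so far, and satisfy $[\mathfrak{N}_\alpha]^{\le\aleph_0}\subseteq\mathfrak{N}_{\alpha+1}$. Let $\Sigma$ be the set of inaccessible $\lambda$ with $\kappa_{k-1}<\lambda<\kappa$ and $\mathfrak{N}_\lambda\cap\kappa=\lambda=|\mathfrak{N}_\lambda|$. Since $\kappa$ is Mahlo, $\Sigma$ is stationary. For $\lambda\in\Sigma$, let $Z_\lambda=\mathfrak{N}_\lambda\cap E$ and
\[
\bP_\lambda=\{(w,q)\in\bP:w\in\bC_k\res\lambda\text{ and }\supp(q)\subseteq Z_\lambda\},\qquad G_\lambda=G\cap\bP_\lambda.
\]
Let also $\bP_\kappa=\bP$. Note that $E_\iota\subseteq Z_\lambda$ for low $\iota$.

\begin{lemma}\label{lem:models}
For $\lambda\in\Sigma$, every condition of $\bP$ forces the following.
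\begin{enumerate}[label={\upshape(\arabic*)}]
\item $Z_\lambda$ is closed. The closure operations on finite subsets of the sets $Z_\lambda\cap E_\iota$ belong to $\V^{\bC_k\res\lambda}$. There they define small, $\sigma$-directed closure systems of dimension at most $d_\iota$.
\item $\lambda$ is an ideal of $P$, and its order $P\res\lambda$ is decided by conditions in $G_\lambda$.
\item For every countable $Y\subseteq\lambda$ and every $x\in P$, there is $x'<\lambda$ such that, for all $y,z\in Y$, we have $y\preceq x\vee z$ if and only if $y\preceq x'\vee z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The model $\mathfrak{N}_\lambda$ is closed under countable sequences. By the $\kappa$-cc, every antichain of $\bC_k$ or $\bP$ that belongs to $\mathfrak{N}_\lambda$ is included in it, and hence in $\bC_k\res\lambda$ or $\bP_\lambda$, respectively.

For (1), apply this to the antichains that decide an $\omega_1$-enumeration of the closure of a finite subset of $Z_\lambda$. Apply it also to those that decide a witness to $\sigma$-directedness for a countable subset of $Z_\lambda$. The bound on the dimension depends only on the closures of finite sets, so it is absolute. For (2), use the antichains that decide $y\vee z$ and $\dn y$, for $y,z<\lambda$.

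For (3), note that $Y\in\mathfrak{N}_\lambda$. By $\mathsf{CH}$, at most $\aleph_1$ sets have the form $\{(y,z)\in Y^2:y\preceq x\vee z\}$. So $\mathfrak{N}_\lambda$ contains a name for an $\omega_1$-sequence of elements $x$ that realizes all of them. The terms of this sequence are forced to be less than $\lambda$.
\end{proof}

The requirement that each $B\res X$ be an ideal says that $\supp(v)\subseteq\cl(\supp(v')\cup\supp(v''))$ whenever $v\le v'\vee v''$. It is therefore absolute. So $\bP_\lambda$ is dense in $(\bC_k\res\lambda)*\dot\bS_\lambda$, where $\bS_\lambda$ is defined from the closure systems in (1). In $\V^{\bC_k\res\lambda}$ we have $\mathsf{CH}$ and $|Z_\lambda|=\lambda=\omega_k$. Hence $\bP_\lambda$ has the $\lambda$-cc, and Proposition~\ref{prop:key} holds in its generic extensions. We denote its generic lattices by $\Lambda^\lambda_\iota$.

Let $\alpha<\beta$ belong to $\Sigma\cup\{\kappa\}$, and let $p=(w,q)\in\bP_\beta$. By (1), the pair $p\res\alpha=(w\res\alpha,q\res Z_\alpha)$ belongs to $\bP_\alpha$. We write $\tr_\alpha(p,v)$ for $\tr_{Z_\alpha}(q,v)$. A condition $(w',s)\in\bP_\alpha$ \emph{reflects} $p$ if $w'\le w\res\alpha$ and $s$ reflects $q$ over $Z_\alpha$.

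\begin{lemma}\label{lem:quot}
$\bP_\alpha$ is a complete subforcing of $\bP_\beta$. If $G_\alpha$ is any $\bP_\alpha$-generic filter, then $\bP_\beta/G_\alpha$ consists of the conditions reflected by a member of $G_\alpha$. For $p\in\bP_\beta/G_\alpha$ and $v\in p(\iota)$, the following hold.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Some $e\in\Lambda^\alpha_\iota$ mirrors $v$ for $p$, that is, $\pi_{p(\iota)\res Z_\alpha}(b)\in\tr_\alpha(p,v)$ for all $b\ge e$ in $\Lambda^\alpha_\iota$.
\item If $b\in\Lambda^\alpha_\iota$ and $\pi_{p(\iota)\res Z_\alpha}(b)\in\tr_\alpha(p,v)$, then $b\in\tr_\alpha(p',v)$ for some $p'\le p$ in $\bP_\beta/G_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Whenever we use a construction from Section~\ref{sec:generic}, we extend the collapse coordinate so as to decide its countable outcome.

Every $p\in\bP_\beta$ is reflected by some member of $\bP_\alpha$. To see this, project a cofinal sequence of each $p(\iota)$ to $p(\iota)\res Z_\alpha$, and apply Lemma~\ref{lem:cap} in $\bS_\alpha$. If $s$ reflects $p$, then so does every extension of $s$ in $\bP_\alpha$, and all these extensions are compatible with $p$ by Lemma~\ref{lem:reflect}. Taking restrictions shows that incompatibility in $\bP_\alpha$ implies incompatibility in $\bP_\beta$. So $\bP_\alpha$ is a complete subforcing, and a condition that reflects $p$ forces $p$ into the quotient.

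Conversely, let $p'\le s,p$ with $s\in\bP_\alpha$, and let $s'$ reflect $p'$. Then $s'\le s$. Also, $s'$ reflects $p$, because $\pi_{p(\iota)\res Z_\alpha}$ maps $\tr_\alpha(p',v)$ into $\tr_\alpha(p,v)$. Thus the conditions that reflect $p$ or are incompatible with $p$ are dense in $\bP_\alpha$. This gives the description of the quotient, and (1) follows.

For (2), let $s\in G_\alpha$ reflect $p$, with $b\in s(\iota)$. Below any extension of $s$, Lemma~\ref{lem:reflect} gives a suitable $p'$, and a further extension reflects $p'$. Now use genericity.
\end{proof}

Next we find a part $R$ of $P$ to which Proposition~\ref{prop:key} applies, together with a smaller set $J$ that generates it modulo a single element.

\begin{lemma}\label{lem:RIJ}
There are $\gamma<\lambda$ in $\Sigma$, an element $x\in P$, join-subsemilattices $I,J\in\V[G_\gamma]$ of $P\res\gamma$, and a join-subsemilattice $R\in\V[G_\lambda]$ of $P\res\lambda$ such that:
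\begin{enumerate}[label={\upshape(\arabic*)}]
\item $I$ is countably infinite, and every countable subset of $J$ lies in the downward closure of $u\vee I$ for some $u\in J$;
\item $I\cup\{0\}\subseteq R$, and in $\V[G_\lambda]$ we have $|R|=\lambda$, while every proper ideal of $R$ has smaller cardinality;
\item $R$ lies in the downward closure of $x\vee J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda\in\Sigma$, work in $\V[G_\lambda]$. Among the join-subsemilattices of $P\res\lambda$ that contain $0$ and have cardinality $\lambda$, choose one of least breadth and call it $R_\lambda$. By Lemma~\ref{lem:ditor}, it has no proper ideal of cardinality $\lambda$. Let $I_\lambda\subseteq R_\lambda$ be given by Lemma~\ref{lem:chain}(2), applied to $R_\lambda$. It is infinite, since $R_\lambda$ is infinite and lower finite.

In $\V[G]$, the set $\Sigma$ is still stationary, and each $I_\lambda$ is bounded in $\lambda$. An ordinal below $\kappa$ has fewer than $\kappa$ countable subsets. So Fodor's lemma gives $\lambda_0<\dots<\lambda_m$ in $\Sigma$ for which $I_{\lambda_i}$ has a constant value $I$. By Lemma~\ref{lem:chain}(1), there is $j\le m$ such that $R_{\lambda_j}\le^*\bigcup_{i<j}R_{\lambda_i}$ in $P$. Let $x$ witness this. Since $P$ is lower finite, $j>0$. Put
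\[
\gamma=\lambda_{j-1},\qquad\lambda=\lambda_j,\qquad R=R_\lambda,\qquad J=\{y_0\vee\dots\vee y_{j-1}:y_i\in R_{\lambda_i}\}.
\]
Then (2) and (3) hold. A countable subset of $J$ involves only a countable subset of each $R_{\lambda_i}$, and that subset belongs to $\V$. It is therefore dominated by $u_i\vee I$ for some $u_i\in R_{\lambda_i}$. So $u=\bigvee_{i<j}u_i$ witnesses (1).
\end{proof}

Fix these objects, and let $\bT=\bP/G_\lambda$. From now on, the symbol $\Vdash$ always refers to forcing with $\bP$ over $\V$.

In $\V[G_\lambda]$, let $D\subseteq\bP$ be downward closed. We call $z\in J$ \emph{active for $D$} if there are $\lambda$ many $y\in R$ such that $p\Vdash y\preceq x\vee z$ for some $p\in D\cap\bT$. If $z$ is active for $D$, then so is every larger element of $J$.

Choose $p^*\in G$ that forces Lemma~\ref{lem:RIJ}(3) over $\V[G_\lambda]$. If $p\le p^*$ is in $\bT$ and $y\in R$, then $p'\Vdash y\preceq x\vee z$ for some $z\in J$ and some $p'\le p$ in $\bT$. Since $|J|<\lambda$, we obtain:
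\begin{equation}\label{eq:active}
\text{for each $p\le p^*$ in $\bT$, some $z\in J$ is active for $\{p'\in\bP:p'\le p\}$.}
\end{equation}

\subsection{Two teams of conditions}
We now work in $\V[G_\gamma]$, with the $\lambda$-cc forcing $\bQ=\bP_\lambda/G_\gamma$. We regard $R$ and $\bT$ as $\bQ$-names. Fix $s^*\in\bQ$ forcing that $R$ is a join-subsemilattice of $P\res\lambda$ that has breadth at most $m$, omits every $\cL_\iota$, and satisfies Lemma~\ref{lem:RIJ}(2). Let $s^*$ also force $p^*\in\bT$ and \eqref{eq:active}.

We are going to build $2M$ decreasing sequences in $\bP$, each of which describes a version of $x$. They are indexed by two \emph{teams}, $\{0,\dots,M-1\}$ and $\{M,\dots,2M-1\}$. In each round, one team uses an active element to generate an element that is active for the other team. The quotient $\bT$ need not be $\sigma$-closed, so we must also ensure that a single condition reflects all $2M$ limits. For this purpose, each round places a common element in the traces of all the sequences.

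A \emph{position} consists of:
\begin{itemize}
\item a condition $s\le s^*$ in $\bQ$, an element $z\in J$, and a team $H$;
\item conditions $p_i\le p^*$ in $\bP$, for $i<2M$, each reflected by $s$;
\item for each $i\in H$, a downward closed set $D_i$ of extensions of $p_i$, such that $s$ forces in $\bQ$ that $z$ is active for $D_i$.
\end{itemize}
Positions exist by \eqref{eq:active}.

\begin{lemma}\label{lem:step}
Fix a position as above, a high $\iota$, an element $b^-\in s(\iota)$, and elements $v_i\in p_i(\iota)$ for $i<2M$. Let $H'$ be the other team. There is $c^-\in\Lambda^\gamma_\iota$ such that, for every $c\ge c^-$ in $\Lambda^\gamma_\iota$, there is $z'\in J$ with the following property.

For every nonzero $\tau\in I$, there are a position $(s',z',H',\langle p'_i\rangle,\langle D'_i\rangle)$ with $s'\le s$, an element $b\in s'(\iota)$, and elements $y_i<\lambda$ for $i\in H$, such that:
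\begin{enumerate}[label={\upshape(\alph*)}]
\item $b\ge b^-$, and the projection of $b$ to $s'(\iota)\res Z_\gamma$ is $c$;
\item for $i\in H$, we have $p'_i\in D_i$, $b\in\tr_\lambda(p'_i,v_i)$, and $p'_i\Vdash y_i\preceq x\vee z$;
\item $s'\Vdash\tau\preceq\bigvee_{i\in H}y_i$;
\item for $i\in H'$, we have $p'_i=p_i$ and $D'_i=\{p\le p_i:b\in\tr_\lambda(p,v_i)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Increasing $b^-$ within $s(\iota)$, we may assume that it mirrors $v_i$ for $p_i$, for every $i<2M$. By activity and Lemma~\ref{lem:quot}(1), there are $\bQ$-names for the following objects, for $i\in H$ and $\alpha<\lambda$, with their properties forced by $s$:
\begin{itemize}
\item elements $y_{i,\alpha}\in R$, distinct for distinct $\alpha$;
\item conditions $p_{i,\alpha}\in D_i\cap\bT$ such that $p_{i,\alpha}\Vdash y_{i,\alpha}\preceq x\vee z$;
\item elements $e_\alpha\ge b^-$ of $\Lambda^\lambda_\iota$ that mirror $v_i$ for $p_{i,\alpha}$, for all $i\in H$.
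\end{itemize}

\smallskip
\emph{The choice of $c^-$.} For each $\alpha$, take $s_\alpha\le s$ in $\bQ$ that decides $e_\alpha$ and has $e_\alpha\in s_\alpha(\iota)$. By Lemma~\ref{lem:quot}(1), applied to $\gamma<\lambda$, some element of $\Lambda^\gamma_\iota$ mirrors $e_\alpha$ for $s_\alpha$. Since $|\Lambda^\gamma_\iota|<\lambda$, one element $c^-$ does so for $\lambda$ many $\alpha$.

Let $c\ge c^-$. By Lemma~\ref{lem:quot}(2), each of these $s_\alpha$ has an extension $s'_\alpha\in\bQ$ with $c\in\tr_\gamma(s'_\alpha,e_\alpha)$. By Fact~\ref{fact:set}(1), some $\bar s\le s$ forces that $\lambda$ many $s'_\alpha$ are in the generic filter.

We argue in an arbitrary $\bQ$-generic extension whose filter contains $\bar s$. The listed properties of $e_\alpha$ persist when $e_\alpha$ is increased. After increasing the $e_\alpha$ and passing to a subsequence, we may therefore assume that each of them projects to $c$ in $\Lambda^\gamma_\iota$. By the $\Delta$-system lemma for the sets $\dn e_\alpha$, we may also assume that they form a sunflower over some $a$. Then $a\ge b^-$, and $a$ projects to $c$.

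\smallskip
\emph{The choice of $z'$.} For $i\in H'$, use Lemma~\ref{lem:quot}(2) to find $q_i\le p_i$ in $\bT$ with $a\in\tr_\lambda(q_i,v_i)$. By \eqref{eq:active}, and since $J$ is closed under joins, there is $z'\in J$ that is active for $\{p:p\le q_i\}$ for every $i\in H'$. For each such $i$, choose conditions $q_{i,\xi}\le q_i$ in $\bT$, for $\xi<\lambda$, that force pairwise distinct elements of $R$ to lie below $x\vee z'$. By Fact~\ref{fact:set}(2), we may assume that the countable ideals $A_{i,\xi}=q_{i,\xi}(\iota)\res Z_\lambda$, for $\xi<\lambda$, form a $\Delta$-system. Its root $A_i$ contains $a$.

\smallskip
\emph{The new position.} Let $\tau\in I$ be nonzero. Then $\tau\in R$, so Proposition~\ref{prop:key} gives $\alpha_i$, for $i\in H$, such that
\[
\tau\preceq\bigvee_{i\in H}y_{i,\alpha_i}\qquad\text{and}\qquad b=\bigvee_{i\in H}e_{\alpha_i}\text{ avoids }\Lambda^\gamma_\iota\cup\bigcup_{i\in H'}A_i\text{ over }a.
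\]
In particular, $b\ge b^-$ and $b$ projects to $c$. For $i\in H$, let $y_i=y_{i,\alpha_i}$. Since $b\ge e_{\alpha_i}$, Lemma~\ref{lem:quot}(2) gives $p'_i\le p_{i,\alpha_i}$ in $\bT$ with $b\in\tr_\lambda(p'_i,v_i)$.

Let $i\in H'$, and define $p'_i$ and $D'_i$ by (d). The set $\dn b$ is finite. So, for all but finitely many $\xi$, we have $A_{i,\xi}\cap\dn b=A_i\cap\dn b=\dn a$. For these $\xi$,
\[
\pi_{A_{i,\xi}}(b)=a\in\tr_\lambda(q_{i,\xi},v_i),
\]
and hence $q_{i,\xi}$ has an extension in $D'_i\cap\bT$. Thus $z'$ is active for $D'_i$.

Return to $\V[G_\gamma]$. The element $z'$ was chosen before $\tau$, so we first extend $\bar s$ to decide $z'$. Given $\tau$, we extend further to decide $b$, the $y_i$, and the $p'_i$. A final extension $s'$ reflects each $p'_i$, has $b\in s'(\iota)$, and satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In $\V[G_\gamma]$, take a countable $\mathfrak{M}\prec H(\theta)$ that contains all the objects needed to define positions and to state Lemma~\ref{lem:step}. By Lemma~\ref{lem:RIJ}(1), there is $u\in J$ such that $J\cap\mathfrak{M}$ lies in the downward closure of $u\vee I$.

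Since $\bP_\gamma$ is $\sigma$-closed, countable subsets of $G_\gamma$ have lower bounds in $G_\gamma$. So we can choose $r\in G_\gamma$ below every member of $G_\gamma\cap\mathfrak{M}$, such that $r$ forces each true inequality $z\preceq u\vee\tau$ with $z\in J\cap\mathfrak{M}$ and $\tau\in I$. For each $\iota$, the set $\Lambda^\gamma_\iota\cap\mathfrak{M}$ is an ideal of $r(\iota)$.

We construct positions $(s_n,z_n,H_n,\langle p_{i,n}\rangle,\langle D_{i,n}\rangle)\in\mathfrak{M}$, starting from any position in $\mathfrak{M}$. Each round $n$ is assigned a high index $\iota$, and each high index is assigned infinitely often. In round $n$ we apply Lemma~\ref{lem:step} inside $\mathfrak{M}$, as follows.
\begin{enumerate}
\item Choose $b^-_n\in s_n(\iota)$ and $v_{i,n}\in p_{i,n}(\iota)$. The lemma returns some $c^-\in\mathfrak{M}$.
\item Choose $\hat c_n\ge c^-$ in $r(\iota)$, and let $c_n$ be its projection to $\Lambda^\gamma_\iota\cap\mathfrak{M}$. Then $c_n\ge c^-$, and the lemma returns $z_{n+1}\in J\cap\mathfrak{M}$.
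\item Choose a nonzero $\tau_n\in I$, different from all the earlier ones, such that $z_{n+1}\preceq u\vee\tau_n$. This is possible because upper cones in $I$ are infinite. As $I\subseteq\mathfrak{M}$, the lemma returns the next position in $\mathfrak{M}$, together with $b_n$ and $\langle y_{i,n}:i\in H_n\rangle$.
\end{enumerate}
These countable sequences of conditions and elements belong to $\V$. Let $s_\omega\in\bP_\lambda$ and $p_{i,\omega}\in\bP$ be the unions of the $s_n$ and of the $p_{i,n}$. The elements $b_n^-$, $v_{i,n}$ and $\hat c_n$ can be taken as large as we wish. By bookkeeping, we may therefore assume that, along the rounds assigned to $\iota$, the sequences $\langle b_n\rangle$, $\langle v_{i,n}\rangle$ and $\langle\hat c_n\rangle$ are cofinal sequences in $s_\omega(\iota)$, $p_{i,\omega}(\iota)$ and $r(\iota)$, respectively. Moreover,
\begin{equation}\label{eq:sync}
b_n\in\tr_\lambda(p_{i,\omega},v_{i,n})\qquad\text{for all $n<\omega$ and $i<2M$.}
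\end{equation}
For $i\in H_n$ this follows from (b). For $i\notin H_n$ it follows from (d), together with (b) in the next round.

We claim that some $s^\dagger\le r,s_\omega$ in $\bP_\lambda$ reflects every $p_{i,\omega}$. We argue in $\V$; the condition $s^\dagger$ need not belong to $\bQ$. Each $s_n\res\gamma$ is in $G_\gamma\cap\mathfrak{M}$, so $r\le s_\omega\res\gamma$. In particular, the collapse coordinates of $r$ and $s_\omega$ are compatible, and we work below their union. For low $\iota$, let $s^\dagger(\iota)=r(\iota)$.

Let $\iota$ be high, and consider the rounds $n$ assigned to it. Both $\hat c_n$ and $b_n$ project to $c_n$ in the ideal $s_\omega(\iota)\res Z_\gamma\subseteq\Lambda^\gamma_\iota\cap\mathfrak{M}$. Amalgamate $r(\iota)$ and $s_\omega(\iota)$ along these two sequences by Lemma~\ref{lem:amalg}(a). Then apply Lemma~\ref{lem:cap} in $\bS_\lambda$ to the resulting cofinal sequence, and let $s^\dagger(\iota)$ be the outcome. For every final segment of $\langle b_n\rangle$, some upper cone of $s^\dagger(\iota)$ is mapped into that segment by $\pi_{s_\omega(\iota)}$. By \eqref{eq:sync}, each element of $p_{i,\omega}(\iota)$ is therefore mirrored in $s^\dagger(\iota)$. In a low coordinate, each element mirrors itself. Since $s_\omega\le p_{i,\omega}\res\lambda$, the claim follows once we extend the collapse coordinate to decide $s^\dagger$.

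Finally, force with $\bP_\lambda$ over $\V$ below $s^\dagger$, and let $P'$ be the resulting interpretation of $P\res\lambda$. It is a lower finite lattice. By Lemma~\ref{lem:quot}, for each $i<2M$ the generic filter extends to a $\bP$-generic filter that contains $p_{i,\omega}$. By (b) and Lemma~\ref{lem:models}(3), there is therefore $x_i\in P'$ such that $y_{i,n}\preceq x_i\vee z_n$ whenever $i\in H_n$. By (c) and the choice of $r$, the lattice $P'$ also satisfies
\[
\tau_n\preceq\bigvee_{i\in H_n}y_{i,n}\qquad\text{and}\qquad z_{n+1}\preceq u\vee\tau_n
\]
for all $n$. By induction, every $z_n$ and every $\tau_n$ lies below
\[
z_0\vee u\vee\bigvee_{i<2M}x_i.
\]
The $\tau_n$ are pairwise distinct, and this contradicts the lower finiteness of $P'$.
\end{proof}

\section{Questions}\label{sec:questions}

Our construction attains $\br(k)$ and $\ld(k)$ by two separate generic lattices. The amalgamation in Lemma~\ref{lem:amalg}(c) creates elements with many lower covers, so the proof does not produce one lattice that is optimal in both respects.

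\begin{question}
Suppose that $\ld(k)$ is finite. Must there be an $\ld(k)$-ladder of cardinality $\aleph_k$ whose breadth is $\br(k)$?
\end{question}

All our models satisfy $\mathsf{CH}$, which is used both for the chain condition and in Lemma~\ref{lem:models}(3). The continuum cannot be enlarged carelessly afterwards, since adding $\aleph_\omega$ Cohen reals removes every jump \cite{Maximal}.

\begin{question}
Which admissible pairs can be equal to $(\br,\ld)$ when $2^{\aleph_0}>\aleph_\omega$?
\end{question}

\end{document}
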